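\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\def\real{{\mathbb R}}
\def\Qb{Q_{\mathrm b}}
\def\Qw{Q_{\mathrm w}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Prob}{Prob}

\title{Schwarz Lemma and Liouville Theorem\\ for the Triangle Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the Dynnikov--Novikov maximum principle for the black triangle equation to a Schwarz--Pick lemma, valid for every compact surface with boundary and every compact convex range. We deduce that a black and white triangulation of the plane, with no bound on the valences, has a non-constant bounded solution if and only if it has a non-constant solution of finite energy. For bounded valences this happens exactly when the triangulation is transient. We also extend the maximum principle to infinite recurrent surfaces and to all higher dimensions.
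\end{abstract}

\section*{Introduction}

How much can a discrete holomorphic function vary inside a domain if its boundary values are confined to a convex set $K$? For the black triangle equation, Dynnikov and Novikov \cite{dn} proved a maximum principle: in a finite domain the function stays in $K$. They deduced a Liouville theorem for closed surfaces and asked whether the principle holds in higher dimensions. Later work on growth and boundedness concerned regular lattices. Grinevich and R.\,G.\,Novikov \cite{gn} described the solutions of polynomial growth in the Euclidean plane. S.\,P.\,Novikov \cite{n} asked for a basis of bounded solutions in the hyperbolic plane, and Dynnikov \cite{d} showed that there every solution in a bounded convex domain has a bounded extension of finite energy. The maximum principle is restated in \cite{n} in essentially its original form.

Here we prove that the values of a $K$-valued solution at $n$ interior vertices of a domain $D$ are those of a convex combination of $K$-valued solutions with at most $n-\chi(D)$ sheets (Theorem~\ref{schwarz}). In particular, the derivative in a disc is maximized by a univalent solution. This leads to an exact criterion for the Liouville property of an arbitrary triangulated plane (Theorem~\ref{plane}), which we compare with recurrence in Section~\ref{type}. Appendix~2 answers the question about higher dimensions.

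Several ideas come from elsewhere. The picture of a solution as a family of equilateral triangles is Tutte's \cite{t}; see \cite{ks,clr} for its generalizations. Theorem~\ref{schwarz} is modelled on the extremal problems solved through duality by Garabedian \cite{g} and Ahlfors \cite{a}, and Proposition~\ref{bergman} on Schiffer's span \cite{s}. The smoothing of sign changes goes back to Gantmacher and Krein \cite{gk}. Section~\ref{type} parallels the results of Benjamini--Schramm \cite{bs} and Carmesin--Georgakopoulos \cite{cg} on harmonic functions of planar graphs. Recurrence was applied to a particular tiling by equilateral triangles in \cite{rw}.

\section{Solutions as tilings. Counting sign changes}

By a \emph{surface} we mean a connected, locally finite triangulated surface, possibly with boundary, with two colorings. The vertices are colored $a,b,c$ and the triangles black and white, so that neighbors have different colors. This is the setting of the maximum principle in \cite{dn}.

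For a real function $\psi$ of a vertex, $\Qb\psi$ and $\Qw\psi$ denote its sums over the black and the white triangles. A \emph{solution} is a function with $\Qb\psi=0$. Its \emph{energy} is $E(\psi)=\|\Qw\psi\|^2$. The solutions of zero energy are the covariant constants, which we call \emph{constants}. They depend only on the color of a vertex and form the plane
$$V=\{x=(x_a,x_b,x_c):\ x_a+x_b+x_c=0\}.$$
For a black triangle $T$, let $\widehat\psi(T)\in V$ be the constant that agrees with $\psi$ on $T$. These points form the \emph{image} of $\psi$, and $\psi$ is \emph{$K$-valued} if its image lies in $K\subset V$.

Every interior edge lies in one triangle of each color, and every interior vertex lies in equally many triangles of each color. Hence, as in \cite{dn},
\begin{equation}\label{green}
\langle\Qw\varphi,\Qw f\rangle=\langle\Qb\varphi,\Qb f\rangle
\end{equation}
for every $f$ and every finitely supported $\varphi$ vanishing on the boundary.

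Let $W$ be a white triangle, $p\in\real^3$ the triple of values of $\psi$ on it, and $\delta=(\Qw\psi)_W$. The \emph{tile} $\Delta_W\subset V$ is the triangle with corners $p-\delta e_a$, $p-\delta e_b$, $p-\delta e_c$. The images of the black neighbors of $W$ are corners of $\Delta_W$. We normalize area so that $\area\Delta_W=\delta^2$.

\begin{defi}
A solution is \emph{$q$-sheeted} if no point of $V$ is interior to more than $q$ tiles. It is \emph{univalent} if it is $1$-sheeted.
\end{defi}

Being $q$-sheeted is preserved by pointwise limits. We call $x\in V$ \emph{generic} if $\psi-x$ vanishes at no vertex. Such a point lies in $\Delta_W$ exactly when $\psi-x$ has a single sign on $W$. We write $N_\psi(x)$ for the number of tiles containing $x$.

A \emph{domain} is a compact surface with non-empty boundary all of whose boundary edges lie in black triangles. Any compact surface with boundary becomes a domain when a black triangle, an \emph{ear}, is attached to each white boundary edge. Solutions extend uniquely to the ears.

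Along each boundary component of a domain the colors run periodically through $a,b,c$. Counting edges shows that the boundary has length $3m$, where $m$ is the number of black triangles minus the number of white ones. All tiles lie in the convex hull of the image. Conversely, if $\psi$ is not constant, each point of its image is a corner of a non-degenerate tile. To see this, follow a thick path (a sequence of adjacent triangles) up to the first such tile.

For a choice of signs $s$ at the vertices, let $\var_\partial s$ be the number of boundary edges whose ends have different signs.

\begin{lemm}\label{count}
Suppose that $s$ is constant on exactly $n_{\mathrm w}$ white and $n_{\mathrm b}$ black triangles of a domain. Then $\var_\partial s=2(m+n_{\mathrm w}-n_{\mathrm b})$. In particular, for a solution $\psi$ and generic $x$,
\begin{equation}\label{arg}
\var_\partial\sgn(\psi-x)=2m+2N_\psi(x).
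\end{equation}
\end{lemm}

\begin{proof}
A triangle on which $s$ is not constant has two edges with a sign change. The black triangles count every edge once, and the white ones count every interior edge once. Subtracting gives the first formula. For the second, $\psi-x$ has zero sum on each black triangle, so $n_{\mathrm b}=0$.
\end{proof}

Let $u$ be a linear function on $V$. An edge $PP'$ is \emph{adapted} to $u$ if $u(x)=\alpha x_P+\alpha'x_{P'}$ with $\alpha\alpha'\leqslant0$. This depends only on the colors of the edge. Some pair of colors is always adapted: write $u$ in all three coordinates and subtract the middle coefficient from each. It turns out that only the adapted edges matter for the maximum principle.

\begin{lemm}\label{third}
Let $\psi$ be a solution in a domain. If $u(\widehat\psi(T))\leqslant h$ for every black triangle $T$ having a boundary edge adapted to $u$, then this holds for all black triangles.
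\end{lemm}

\begin{proof}
We may assume that $\psi$ is not constant and that $u=\gamma x_c-\alpha x_a$ with $\alpha,\gamma\geqslant0$. Take a generic $x$ with $u(x)>h$. No boundary edge can have $\psi-x$ positive at its $c$-end and negative at its $a$-end.

Cut the boundary into $m$ arcs colored $a,b,c,a$. An arc leading from $+$ to $-$ has exactly one sign change, because the pattern $+-+-$ is excluded. There are equally many arcs leading from $-$ to $+$, and each has at most three changes. Every other arc has at most two. So (\ref{arg}) gives $N_\psi(x)=0$, and all non-degenerate tiles lie in $\{u\leqslant h\}$.
\end{proof}

\section{Schwarz lemma}

\begin{theo}[Schwarz--Pick lemma]\label{schwarz}
Let $D$ be a domain with Euler characteristic $\chi$, let $P_1,\dots,P_n$, $n\geqslant1$, be distinct interior vertices, and let $K\subset V$ be compact and convex. Let $\psi$ be a solution such that $\widehat\psi(T)\in K$ whenever $T$ has a boundary edge. Then $\psi$ is $K$-valued, and it agrees at $P_1,\dots,P_n$ with a convex combination of $(n-\chi)$-sheeted $K$-valued solutions.
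\end{theo}

The first assertion is the maximum principle, and it follows from Lemma~\ref{third}. For the second we need three lemmas. We call $P_1,\dots,P_n$ \emph{marked}.

For a cyclic sequence $\nu$ of real numbers, $\var\nu$ is the number of sign changes after the zeros are deleted. A \emph{completion} of $\nu$ is a sequence of signs that agrees with $\sgn\nu$ at the non-zero entries. Let $\var^+\nu$ be the largest number of sign changes of a completion, and let $S$ be the cyclic shift, $(S\nu)_j=\nu_{j-1}$.

\begin{lemm}\label{smooth}
If $\mu\ne0$ and $t>0$, then $\var^+(e^{tS}\mu)\leqslant\var\mu$.
\end{lemm}

The proof is given in Appendix~1.

\medskip\noindent{\bf Unfolding.}
Choose a spanning tree of the dual graph of $D$, and cut $D$ along the $k$ interior edges not crossed by the tree. The result is a polygon without interior vertices. Each cut edge gives it one black and one white side. Attach ears to the white sides and call the resulting domain $\widetilde D$. Each vertex of $\widetilde D$ is either the tip of an ear or a \emph{copy} of a vertex of $D$. All of them lie on the boundary, so functions on them are cyclic sequences.

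Let $w$ be the number of white triangles. The polygon has $2w+m$ triangles and $3m+2k$ sides, whence
\begin{equation}\label{w}
w=m+k-1.
\end{equation}
Let $H$ be the space of solutions in $\widetilde D$.

\begin{lemm}\label{dual}
If $\mu\perp H$, then $\var\mu\leqslant2w$.
\end{lemm}

\begin{proof}
We have $\mu=\Qb^+y$ for a function $y$ of a black triangle. Give each black triangle a sign, equal to $\sgn y$ where $y\ne0$. Go round the boundary and list in order the black triangles in the fan of each vertex. Each fan begins with the triangle that ends the previous one.

Every sign change in this cyclic list therefore occurs across a corner of a white triangle. Each corner is passed once, and the three corners of a white triangle give at most two changes. So the list has at most $2w$ changes. Finally, each non-zero $\mu_j$ has the sign of some triangle in the fan of $j$.
\end{proof}

For a function $\nu$ on the vertices of $\widetilde D$, write $\nu[P]$ for its sum over the copies of $P$.

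\begin{lemm}\label{fold}
Suppose that $\var^+\nu\leqslant2w$, that $\nu$ vanishes at the tips of the ears, and that $\nu[P]=0$ for all unmarked interior vertices $P$. Let $s$ be a choice of signs on $\partial D$ with $s_P\,\nu[P]\geqslant0$. Then $\var_\partial s\leqslant2m+2(n-\chi)$.
\end{lemm}

\begin{proof}
The boundary edges and the cut edges form a connected graph $X$ containing all vertices of $D$. Its complement is an open disc, so the degrees $j_P$ in $X$ satisfy
\begin{equation}\label{euler}
\sum_P(j_P-2)=-2\chi(X)=2-2\chi.
\end{equation}
An interior vertex has $j_P$ copies, arranged cyclically. A boundary vertex has $j_P-1$ copies, arranged in a row.

By the hypotheses, there is a completion $\sigma$ of $\nu$ with two properties. Both signs occur among the copies of each unmarked interior vertex with $j_P\geqslant2$, and the sign $s_P$ occurs among the copies of each boundary vertex $P$. The signs at the unmarked leaves of $X$ and at the tips of the ears remain free and are chosen below.

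For an edge $e$ of $X$ and an end $P$ of it, define $d(e,P)$ as follows.
\begin{itemize}
\item If $e\subset\partial D$, then $d(e,P)=0$ when the copy of $P$ on $e$ has sign $s_P$, and $d(e,P)=1$ otherwise.
\item If $e$ is a cut edge, then $d(e,P)=0$ when the copies of $P$ on the two sides of $e$ have different signs, and $d(e,P)=1$ otherwise. As an exception, $d(e,P)=-1$ when $P$ is an unmarked leaf.
\end{itemize}
For a marked vertex, $\sum_ed(e,P)\leqslant j_P$. For every other vertex, $\sum_ed(e,P)\leqslant j_P-2$. This is clear for interior vertices. For a boundary vertex, write $-s_P$ at both ends of its row of signs. At least two of the $j_P$ consecutive pairs then differ, and $\sum_ed(e,P)$ counts the other pairs.

We now count the sign changes of $\sigma$. A boundary edge $e=PP'$ of $D$ contributes at least its contribution to $\var_\partial s$ minus $d(e,P)+d(e,P')$.

For a cut edge $e=PP'$, let $\varepsilon_{\mathrm b},\varepsilon_{\mathrm w}\in\{0,1\}$ be the numbers of changes between the ends of its black and its white side. Give the tip of the ear the sign opposite to that of one of its neighbors. Then $e$ contributes $2+\varepsilon_{\mathrm b}-\varepsilon_{\mathrm w}$. We claim that this is at least
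$$2-d(e,P)-d(e,P').$$
The contribution is always at least $1$, and it equals $2$ if the copies differ in sign at both ends or at neither. This proves the claim unless one end, say $P$, is an unmarked leaf. In that case $P'$ is not a leaf. If $d(e,P')=1$, the contribution is $2$, as required. If $d(e,P')=0$, we choose the sign at $P$ so that $\varepsilon_{\mathrm b}=1$ and $\varepsilon_{\mathrm w}=0$, and the contribution is $3$.

Summing over $X$ and using (\ref{w}) and (\ref{euler}), we get
$$2m+2k-2\geqslant\var\sigma\geqslant\var_\partial s+2k-(2-2\chi)-2n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{schwarz}]
The $(n-\chi)$-sheeted $K$-valued solutions form a compact set. By separation of convex sets, it suffices to show that each non-zero functional $\sum\lambda_i\psi_{P_i}$ attains its maximum over the $K$-valued solutions on this set. Approximating $K$ from outside, we may assume that it is a polygon $\bigcap_r\{u_r\leqslant h_r\}$.

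\smallskip\noindent\emph{Step 1: a perturbed extremal problem.}
Let $C$ be the polyhedron of functions $f$ on the vertices of $\widetilde D$ satisfying two conditions. First, $f$ has the same value $f_P$ at all copies of each vertex $P$. Second,
\begin{equation}\label{constr}
\alpha f_P+\alpha'f_{P'}\leqslant h_r
\end{equation}
for every $r$ and every edge $PP'\subset\partial D$ adapted to $u_r$, where $u_r(x)=\alpha x_P+\alpha'x_{P'}$. By Lemma~\ref{third}, $H\cap C$ is the set of $K$-valued solutions in $D$. It is non-empty and bounded.

Let $\ell(f)$ be the sum of $\lambda_i$ times the value of $f$ at one chosen copy of $P_i$, and let $f^*$ maximize $\ell$ on $H\cap C$. For small $t>0$ put
$$H_t=(e^{tS}H^\perp)^\perp,\qquad \Phi_t(f)=\frac{\dist(f,C)^2}{2t}-\ell(f).$$
The recession cone of $C$ meets $H$ only at $0$, and $H_t\to H$. Hence there are $c,c'>0$ such that $\dist(f,C)\geqslant c|f|-c'$ on $H_t$ for all small $t$. So $\Phi_t$ has a minimum point $f_t$ on $H_t$.

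The space $H_t$ contains a point at distance $O(t)$ from $f^*$, so $\Phi_t(f_t)\leqslant-\ell(f^*)+O(t)$. It follows that $f_t$ is bounded and that $\dist(f_t,C)\to0$. Along a sequence $t\to0$, both $f_t$ and its nearest point $p_t\in C$ converge to a point of $H\cap C$ that maximizes $\ell$. Let $\psi^*$ be the corresponding solution in $D$.

Fix $x\in K$ generic for $\psi^*$. Take $t$ in our sequence so small that $p=p_t$ satisfies $\sgn(p-x)=\sgn(\psi^*-x)$ on $\partial D$. Denote these signs by $s^*$.

\smallskip\noindent\emph{Step 2: the multiplier.}
Put
$$\nu=\nabla\Phi_t(f_t)=(f_t-p)/t-\ell.$$
The vector $f_t-p$ is an outer normal to $C$ at $p$. So $\nu$ vanishes at the tips of the ears, $\nu[P]=0$ at unmarked interior vertices, and $\nu[P_i]=-\lambda_i$. In particular $\nu\ne0$. Since $\nu\in H_t^\perp=e^{tS}H^\perp$, Lemmas~\ref{smooth} and~\ref{dual} give $\var^+\nu\leqslant2w$.

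On $\partial D$, the function $P\mapsto\nu[P]$ is a non-negative combination of the coefficient vectors of those inequalities (\ref{constr}) that are equalities at $p$. For a boundary edge $e$ with an end $P$, let $A(e,P)$ be the part of $\nu[P](p_P-x_P)$ that comes from the inequalities on $e$. For each such inequality,
$$\alpha(p_P-x_P)+\alpha'(p_{P'}-x_{P'})=h_r-u_r(x)\geqslant0.$$
If $s^*$ changes on $e$, the two terms on the left have non-negative product, because $\alpha\alpha'\leqslant0$. Therefore:
\begin{itemize}
\item[(i)] $A(e,P)+A(e,P')\geqslant0$ for every boundary edge $e=PP'$;
\item[(ii)] both $A(e,P)$ and $A(e,P')$ are non-negative if $s^*$ changes on $e$.
\end{itemize}

\smallskip\noindent\emph{Step 3: counting sheets.}
Call a boundary vertex \emph{bad} if $s^*_P\,\nu[P]<0$. Let $s$ be obtained from $s^*$ by reversing the signs at the bad vertices. By (i), no boundary component is entirely bad.

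Consider a maximal run of bad vertices. The sum of $\nu[P](p_P-x_P)$ over the run is negative. By (i), one of the two edges leaving the run has $A(e,P)<0$ at its bad end. By (ii), $s^*$ does not change on that edge. Reversing the run thus creates a sign change on this edge and destroys at most one on the other. Hence $\var_\partial s^*\leqslant\var_\partial s$.

Lemma~\ref{fold} applies to $s$, and (\ref{arg}) gives $N_{\psi^*}(x)\leqslant n-\chi$. Outside $K$ we have $N_{\psi^*}=0$. So $\psi^*$ is $(n-\chi)$-sheeted.
\end{proof}

\begin{rem}
For $n=2$ and a surface of genus $g$ with $r$ boundary components, the bound is $2g+r$. This is Ahlfors' bound \cite{a} for the degree of his extremal function. For a disc it equals $1$ and cannot be lowered. We do not claim that it is attained in all other cases.
\end{rem}

\section{Bounded solutions in the plane}

Let $\Delta=\{x\in V:\ x_a,x_b,x_c\leqslant1/3\}$, a triangle of area $1$. For a white triangle $W$ of a surface $M$, let $1_W$ be its indicator function. Let $\delta^W$ be the component of $1_W$ orthogonal to all $\Qw\varphi$, where $\varphi$ is finitely supported and vanishes on $\partial M$. We put
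$$\kappa_M(W)=\|\delta^W\|^2=\delta^W_W=\inf_\varphi\|1_W-\Qw\varphi\|^2.$$
For a disc or a plane, this plays the role of the Bergman kernel on the diagonal.

\begin{prop}\label{bergman}
Let the domain $D$ be a disc. For every white triangle $W$ there is a univalent $\Delta$-valued solution $\psi^W$ with $\Qw\psi^W=\delta^W$.
\end{prop}

\begin{proof}
By Euler's formula, the number of vertices exceeds the number of black triangles by $m+1$, and there are $w-m+1$ interior vertices. So the solutions form a space of dimension at least $m+1$, whose image under $\Qw$ has dimension at least $m-1$. By (\ref{green}), $\Qw$ is injective on functions vanishing on $\partial D$, and the two images are orthogonal. Their dimensions add up to at least $w$. Hence
$$1_W=\Qw\psi+\Qw\varphi,\qquad\Qb\psi=0,\qquad\varphi|_{\partial D}=0,\qquad \Qw\psi=\delta^W.$$

Put $g=\psi+\varphi$. Adding a constant to $\psi$, we may assume that $g=1/3$ at the vertices of $W$. For generic $x$, the function $g-x$ changes sign on every white triangle other than $W$. It has a single sign on $W$ exactly when $x\in\Delta$. Since $g=\psi$ on $\partial D$, Lemma~\ref{count} gives
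$$2m+2N_\psi(x)=\var_\partial\sgn(g-x)\leqslant2m+2\cdot1_\Delta(x).$$
So $\psi$ is univalent, and it is $\Delta$-valued unless it is constant. If it is constant, take $\psi^W=0$.
\end{proof}

We obtain a quantitative form of the maximum principle.

\begin{coro}\label{areacor}
Let the domain $D$ be a disc, and suppose that $W$ and one of its black neighbors do not meet $\partial D$. Let $\psi$ be a solution, and let $K$ be the convex hull of the images of the triangles having a boundary edge. Then
$$\area\Delta_W\leqslant\kappa_D(W)\,\area K.$$
\end{coro}

\begin{proof}
We have $(\Qw\psi)_W=\psi_P-\psi_{P'}$, where $P$ and $P'$ are the vertices opposite the common edge of $W$ and its neighbor. A univalent $K$-valued solution has energy at most $\area K$, and energy is convex. By Theorem~\ref{schwarz}, there is a solution $\psi'$ that agrees with $\psi$ at $P,P'$ and has $E(\psi')\leqslant\area K$. By (\ref{green}), $(\Qw\psi')_W=\langle\Qw\psi',\delta^W\rangle$. Now apply the Cauchy--Schwarz inequality.
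\end{proof}

For the rest of this section, $M$ is the plane with any triangulation all of whose valences are even. Both colorings then exist \cite{dn}. We exhaust $M$ by triangulated discs and attach ears to them, obtaining domains $D_i$. Solutions on $M$ restrict to solutions on $D_i$.

\begin{theo}\label{plane}
For every such triangulation the following statements hold.
\begin{itemize}
\item[a)] For each white triangle $W$ there is a univalent $\Delta$-valued solution $\psi^W$ with $\Qw\psi^W=\delta^W$. Thus $(\Qw\psi^W)_W=E(\psi^W)=\kappa_M(W)$.
\item[b)] If $K$ is compact and convex, every $K$-valued solution satisfies
$$(\Qw\psi)_W^2\leqslant\kappa_M(W)\,\area K.$$
\item[c)] Three spaces have the same restrictions to any finite set of vertices: the bounded solutions, the solutions of finite energy, and the linear span of $V$ and all the $\psi^W$.
\end{itemize}
In particular, the following are equivalent: all bounded solutions are constant; all solutions of finite energy are constant; $\kappa_M\equiv0$. If these conditions fail, there is a non-constant bounded univalent solution.
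\end{theo}

\begin{proof}
The functions $\delta^W$ of the domains $D_i$ come from projections onto an increasing sequence of subspaces. They therefore converge in $\ell^2$ to the function $\delta^W$ of $M$. The solutions given by Proposition~\ref{bergman} are uniformly bounded, and a pointwise limit along a subsequence proves a). Corollary~\ref{areacor} gives b) in the limit.

The span in c) lies in both of the other spaces. Suppose that $E(\psi)<\infty$. By (\ref{green}), $\Qw\psi$ lies in the closed span of the $\delta^W$. A solution is determined on a finite set, up to a constant, by finitely many values of $\Qw\psi$. So $\psi$ is a pointwise limit of elements of the span. Their restrictions to a finite set form a finite-dimensional, hence closed, space.

Finally, let $\psi$ be $K$-valued with $K$ compact and convex, and fix $n$ vertices. For large $i$, Theorem~\ref{schwarz} gives a $K$-valued solution in $D_i$ that agrees with $\psi$ at these vertices and has energy at most $(n-1)\area K$. A pointwise limit along a subsequence is a solution of finite energy on $M$ with the same values there.
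\end{proof}

\begin{rem}
Consider a regular triangulation of the hyperbolic plane with even valence. By \cite{d}, every solution in a bounded convex domain extends to a bounded solution. By c), the extension can be taken to be a constant plus a finite linear combination of the $\psi^W$. These are univalent, satisfy $|\psi^W|\leqslant2/3$, and, up to constants, are images of a single function under symmetries of the triangulation. This gives a canonical bounded spanning family, in the spirit of the problem posed in \cite{n}.
\end{rem}

\section{Infinite surfaces. The type problem}\label{type}

We use three standard facts about connected, locally finite graphs \cite[Chapters 2, 3]{lp}.
\begin{itemize}
\item A recurrent graph carries finitely supported functions $0\leqslant\eta\leqslant1$ that tend to $1$ pointwise, with $\sum(\eta_P-\eta_{P'})^2\to0$, the sum being over the edges.
\item A transient graph of bounded degree carries a random infinite simple path $\gamma$ from any given vertex with $\sum_v\Prob(v\in\gamma)^2<\infty$.
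\item Roughly isometric graphs of bounded degree have the same type.
\end{itemize}
Finite graphs are recurrent, so the next theorem contains the maximum principle of \cite{dn}. Let $\partial_-M$ be the set of black triangles that meet $\partial M$.

\begin{theo}[Maximum principle]\label{max}
Let $M$ be a surface with recurrent $1$-skeleton, and let $\psi$ be a bounded solution. If $\partial M\ne\varnothing$, the image of $\psi$ lies in the closed convex hull of $\widehat\psi(\partial_-M)$. If $\partial M=\varnothing$, then $\psi$ is constant.
\end{theo}

\begin{proof}
Let $u$ be a non-constant affine function on $V$ with $u\leqslant0$ on $\widehat\psi(\partial_-M)$. Choose an affine function $v$ such that $du\wedge dv$ is the area form. Only \emph{inner} white triangles, those without boundary edges, are used below.

Orient the boundary of each tile by the cyclic order $a,b,c$ of its corners. This orientation is the same for all tiles, and we take it to be positive. For a vertex $P\in W$, let $I_{W,P}$ be the integral of $\max(u,0)\,dv$ over the side of $\Delta_W$ on the line $\{x_P=\psi_P\}$. By Stokes' formula,
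$$\sum_{P\in W}I_{W,P}=A_W:=\area(\Delta_W\cap\{u>0\}).$$
For fixed $P$, the sides belonging to consecutive white triangles at $P$ follow one another along this line. They form either a closed path or paths with ends in $\widehat\psi(\partial_-M)$. Hence $\sum_{W\ni P}I_{W,P}=0$.

Put $\delta=|(\Qw\psi)_W|$ and $U=\max(0,\max_{\Delta_W}u)$. Shrinking the tile towards its highest corner shows that $A_W\geqslant c\min(\delta,U)^2$. Also $|I_{W,P}|\leqslant c'\delta U$. Since $\delta$ and $U$ are bounded, $I_{W,P}^2\leqslant c''A_W$ with $c''$ independent of $W$.

Take $\eta$ as above. Let $\eta_W$ be its maximum on $W$ and $\omega_W$ its oscillation there. Then
$$\sum_W\eta_W^2A_W=\sum_W\sum_{P\in W}(\eta_W^2-\eta_P^2)I_{W,P}\leqslant6\sqrt{c''}\sum_W\omega_W\,\eta_W\sqrt{A_W}.$$
So $\sum\eta_W^2A_W\leqslant36c''\sum\omega_W^2\to0$. Thus every inner tile that meets $\{u>0\}$ is a point.

Suppose that $u(\widehat\psi(T))>0$. Then $T$ does not meet $\partial M$, its white neighbors are inner, and their tiles are points. So their black neighbors have the same image as $T$. Continuing in this way, we find that $\psi$ is constant and $\partial M=\varnothing$. This proves the first assertion. For the second, choose $u$ positive on the image.
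\end{proof}

For a converse we use a variant of Tutte's dissection of a triangle \cite{t}. Let the domain $D$ be a disc with $m\geqslant2$. Divide its boundary into $m-2$ \emph{long} arcs of length $3$ and three \emph{short} arcs of length $2$, and call the $m+1$ division points \emph{nodes}. The short arcs separate the nodes into three groups, one of each color.

\begin{lemm}\label{tutte}
There is a $\Delta$-valued solution $\psi$ equal to $1/3$ at all nodes. It satisfies
$$E(\psi)+\sum_J\delta_J^2\leqslant1,$$
where $J$ runs over the long arcs, $\delta_J=1/3+\psi_{P'}+\psi_{P''}$, and $P',P''$ are the inner vertices of $J$.
\end{lemm}

\begin{proof}
Let $\psi$ be a solution equal to $\rho\geqslant0$ at the nodes, and let $x$ be generic. On a long arc, $\psi-x$ has two sign changes or none. It has none exactly when $x$ lies in a certain triangle of area $(\rho+\psi_{P'}+\psi_{P''})^2$. Let $N'(x)$ be the number of these triangles that contain $x$.

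The short arcs carry at most six changes. If $x$ is outside $\Delta^\rho=\{x_a,x_b,x_c\leqslant\rho\}$, the numbers $\rho-x_a$, $\rho-x_b$, $\rho-x_c$ do not all have the same sign, and the short arcs carry at most four changes. By (\ref{arg}),
\begin{equation}\label{pack}
N_\psi(x)+N'(x)\leqslant1_{\Delta^\rho}(x).
\end{equation}

For $\rho=0$ this shows that $\psi$ is constant, hence zero. So evaluation at the $m+1$ nodes is injective on a space of dimension at least $m+1$, and a solution with $\rho=1/3$ exists. It is not constant, since $1/3+1/3+1/3\ne0$. Now (\ref{pack}) shows that it is $\Delta$-valued, and integrating (\ref{pack}) gives the estimate.
\end{proof}

\begin{theo}\label{trans}
Let $M$ be the plane with a triangulation all of whose valences are even. If the dual graph is transient, then $M$ has a non-constant bounded solution.
\end{theo}

\begin{proof}
Let $\gamma$ be a random path in the dual graph as above, starting at a black triangle $T_0$. Follow it in $D_i$, ears included, until it first crosses the boundary. Let $\pi_e$ be the probability that it crosses at the edge $e$, and let $T_e$ be the black triangle at $e$. Each triangle of $M$ serves as $T_e$ for at most six edges, and these triangles go to infinity with $i$. Hence $\sum_e\pi_e^2\to0$.

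For large $i$ we can therefore place the short arcs so that each of the three chains of long arcs between them has probability at least $1/4$. Let $\psi_i$ be the solution given by Lemma~\ref{tutte}.

Suppose that all bounded solutions on $M$ are constant. Along a subsequence, $\psi_i$ tends pointwise to some $z\in V$. Then $|\Qw\psi_i|$ tends to $0$ pointwise and is bounded in $\ell^2$, so it tends to $0$ weakly. Consequently
$$\sum_e\pi_e\,|\widehat\psi_i(T_e)-\widehat\psi_i(T_0)|\leqslant\mathrm{const}\sum_{W\subset D_i}\Prob(W\in\gamma)\,|(\Qw\psi_i)_W|\longrightarrow0.$$

Consider the chain whose nodes have color $a$. The $a$-coordinate of $\widehat\psi_i(T_e)$ is $1/3$ for the two outer edges of a long arc $J$ in this chain, and $1/3-\delta_J$ for its middle edge. The sum of $\pi_e|\delta_J|$ over the middle edges is at most $(\sum\pi_e^2)^{1/2}\to0$. Since the chain has probability at least $1/4$, we get $z_a=1/3$. In the same way $z_b=z_c=1/3$, which contradicts $z\in V$.
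\end{proof}

When the valences are bounded, the $1$-skeleton and the dual graph are roughly isometric. Theorems~\ref{plane}--\ref{trans} then give the following.

\begin{coro}
For a triangulation of the plane with even, bounded valences, the following are equivalent:
\begin{itemize}
\item[a)] the $1$-skeleton is recurrent;
\item[b)] the conclusion of Theorem~\ref{max} holds for the plane and all its subsurfaces;
\item[c)] every bounded solution is constant;
\item[d)] every solution of finite energy is constant.
\end{itemize}
\end{coro}

Without a bound on the valences, neither the type of the $1$-skeleton nor that of the dual graph can replace the criterion $\kappa_M\equiv0$.

\begin{example}
Take a disc bounded by a $3$-cycle $ABC$ whose edges lie in white triangles. Outside it, draw a path $B=R_0,R_1,\dots,R_{2k+1}=C$ with $k\geqslant1$. Join its inner vertices to $A$, and join all its vertices to a new vertex $A'$. This gives a larger disc of the same kind, bounded by $A'BC$.

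Every solution extends uniquely to the larger disc. With $s=\psi_A+\psi_B+\psi_C$, the extension is
$$\psi_{A'}=\psi_A+s/k,\qquad\psi_{R_{2j}}=\psi_B-js/k,\qquad\psi_{R_{2j+1}}=-\psi_A-\psi_{R_{2j}}.$$
Thus $s$ is multiplied by $1+1/k$.

Start from one white triangle and repeat this operation with parameters $k_1,k_2,\dots$, replacing the three corners in turn. We obtain a triangulated plane whose only solution, up to scale and constants, is bounded exactly when $\sum1/k_n<\infty$.

The dual graph has infinitely many disjoint cuts of three edges, so it is always recurrent. Yet for $k_n=n^2$ there is a non-constant bounded solution. Now take $k_n=n^2$ at the steps replacing the corner of color $a$, and $k_n=1$ at the others. All bounded solutions are then constant. But the $1$-skeleton is transient, because a unit flow passes from $A$ to $A'$ through $R_1,\dots,R_{2k}$ with energy $1/k$.
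\end{example}

\section*{Appendix~1}

\begin{proof}[Proof of Lemma~\ref{smooth}]
Let $h>0$. Inserting $\mu_j+h\mu_{j-1}$ between $\mu_{j-1}$ and $\mu_j$, for all $j$, does not change $\var$. Deleting the old entries does not increase it. So $1+hS$ does not increase $\var$. Since $\var$ is lower semicontinuous, the same holds for $e^{tS}=\lim(1+tS/N)^N$.

Put $\nu=e^{tS}\mu\ne0$. If $\nu_i\ne0$ and $\nu_{i+1}=\dots=\nu_{i+r}=0$, then
$$(e^{-hS}\nu)_{i+q}=\frac{(-h)^q}{q!}\,\nu_i+O(h^{q+1}),\qquad0\leqslant q\leqslant r.$$
So, for small $h>0$, the vector $e^{-hS}\nu$ fills each block of zeros of $\nu$ with alternating signs. This is an optimal completion. Hence $\var^+\nu=\var(e^{(t-h)S}\mu)\leqslant\var\mu$.
\end{proof}

\section*{Appendix~2}

We turn to the question at the end of \cite{dn}. Let $X$ be a connected combinatorial $k$-manifold, possibly with boundary, with a black and white coloring of its $k$-simplices. The operators $\Qb$ and $\Qw$ are again the sums over simplices of the given color. If the holonomy is trivial, $\widehat\psi(T)$ is the covariant constant that agrees with $\psi$ on the black simplex $T$. For $k\geqslant3$ the maximum principle holds because the equation is rigid.

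\begin{theo}
Let $k\geqslant3$ and $\Qb\psi=0$. Then $(\Qw\psi)_W=0$ for every white simplex $W$ having an interior vertex. Consequently:
\begin{itemize}
\item[a)] if $\partial X=\varnothing$, then $\psi$ is a covariant constant;
\item[b)] if $\partial X\ne\varnothing$ and the holonomy is trivial, every value of $\widehat\psi$ is taken on a black simplex that meets $\partial X$.
\end{itemize}
Neither compactness of $X$ nor boundedness of $\psi$ is assumed.
\end{theo}

\begin{proof}
Choose a $(k-3)$-face $\sigma$ of $W$ containing an interior vertex. Its link is a closed surface, and it inherits a black and white coloring. The function
$$f_R=\psi_R+\frac13\sum_{P\in\sigma}\psi_P$$
solves the black triangle equation on the link. The identity (\ref{green}) does not use the colors of the vertices, so it gives $\|\Qw f\|=\|\Qb f\|=0$. Thus $\psi$ has zero sum on every white simplex containing $\sigma$. This proves the first assertion and a).

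For b), take a black simplex not meeting $\partial X$, and follow a thick path from it to the first simplex that meets $\partial X$. If that simplex is white, it has exactly one boundary vertex, and we make one more step across a facet containing this vertex. All white simplices on the path have an interior vertex, so $\widehat\psi$ does not change along it.
\end{proof}

\end{document}
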